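\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathscr{C}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\F{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\HH{\mathbb{H}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gh}{Gh}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\add}{\mathsf{add}\,}
\renewcommand{\mod}{\mathsf{mod}\,}

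\begin{document}

\title[Higher cluster tilting subcategories]{Triangulated categories with higher cluster tilting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be a $(d+1)$-cluster tilting subcategory of a triangulated category $\C$, and let $\cH=\C/[\T[d]]$ be its extended module category. For $d=1$, Yang, Zhou and Zhu found a bijection between weak ghost cluster tilting subcategories of $\C$ and support $\tau$-tilting pairs of $\cH=\mod\T$. We extend both notions, and the bijection, to every $d\geq1$. The extension reaches all $(d+1)$-cluster tilting subcategories of $\C$, including those which are not silting relative to $\T$. It requires no Serre functor, no enhancement and no vanishing of negative extensions. The main step is to rebuild the shifts of a ghost rigid object inside $\cH$ as generic extensions. If $\C$ is $(d+1)$-Calabi--Yau, we obtain a description of all its $(d+1)$-cluster tilting objects in terms of $\cH$ alone, which for $d=1$ is a theorem of Adachi, Iyama and Reiten.
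\end{abstract}

\subjclass[2020]{18G80; 16G20; 16G70}
\keywords{Higher cluster tilting subcategories; Ghost cluster tilting subcategories; Support $\tau$-tilting pairs; Extended module categories; Generic extensions.}

\maketitle
\tableofcontents

\section{Introduction}

One of the founding results of $\tau$-tilting theory says that a single cluster tilting object $T$ of a $2$-Calabi--Yau category determines all the others: they correspond to the support $\tau$-tilting modules over $\End T$ \cite[Theorem 4.1]{AIR}. Yang, Zhou and Zhu \cite{YZZ}, building on \cite{IJY,YZ}, extended this to an arbitrary triangulated category $\C$ with a cluster tilting subcategory $\T$. They showed that the equivalence $\C/[\T[1]]\simeq\mod\T$ of \cite{KR,KZ} matches ghost rigid subcategories with $\tau$-rigid pairs, and weak ghost cluster tilting subcategories with support $\tau$-tilting pairs. Every cluster tilting subcategory of $\C$ takes part in this bijection. Later work \cite{ZZ1,LPZ} allows $\T$ to be rigid, but stays within the two-term subcategory $\T*\T[1]$.
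\medskip

Now let $\T$ be $(d+1)$-cluster tilting. The role of $\mod\T$ is then played by $\cH=\C/[\T[d]]$. For algebraic $\C$, Mochizuki \cite{Mo} identified $\cH$ with the $d$-extended module category of a truncated dg category. The $\tau$-tilting theory of extended module categories developed in \cite{Gu,Zh,HZ} parametrizes $(d+1)$-term \emph{silting} objects. When $\C$ is algebraic and $\Hom_\C(\T[i],\T)=0$ for $0<i<d$, Zhang, Zhou and Zhu \cite{ZZZ} matched the $(d+1)$-term silting subcategories of $K^b(\T)$ with the subcategories of $\C$ that are silting relative to $\T$; see also \cite{Si}. In the Calabi--Yau case they deduced a description of the $(d+1)$-cluster tilting objects lying in $\T*\T[1]$. A different generalization, to higher angulated categories, is given in \cite{JJ,ZZ2}.
\medskip

For $d\geq2$, however, $(d+1)$-term silting objects do not account for all cluster tilting objects. This was shown by Hanihara and Iyama \cite{HI}, who answered a question from \cite{IYa}. So it remains to ask whether the bijection of \cite{YZZ} has a higher version which reaches \emph{all} $(d+1)$-cluster tilting subcategories. Our main result provides one. Write $\HH\colon\C\to\cH$ for the quotient functor, and define
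$$\nu\colon\T\longrightarrow\mod\T,\qquad \nu T=\Hom_\C(-,T[d+1])|_\T .$$
If $\C$ is $(d+1)$-Calabi--Yau, then $\nu$ is just the Nakayama functor of $\T$.

\begin{thm}[see Theorems \ref{thm:main} and \ref{thm:ct}]\label{thm:A}
Let $d\geq1$ and let $\T$ be a $(d+1)$-cluster tilting subcategory of a triangulated category $\C$. The map
$$\Phi\colon\X\longmapsto\big(\HH(\X),\ \T\cap\X[-d]\big)$$
is a bijection between
\begin{itemize}
\item[(I)] ghost rigid subcategories of $\C$, and
\item[(II)] $\tau$-rigid pairs of $\cH$.
\end{itemize}
It is also a bijection between
\begin{itemize}
\item[(I)] weak ghost cluster tilting subcategories of $\C$, and
\item[(II)] support $\tau$-tilting pairs of $\cH$.
\end{itemize}
Every $(d+1)$-cluster tilting subcategory of $\C$ is weak ghost cluster tilting, and these subcategories correspond to the pairs satisfying \textup{(C1)--(C3)} of Theorem \ref{thm:ct}. All the conditions on pairs involve only the extriangulated category $\cH$ and the functor $\nu$.
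\end{thm}

For $d=1$ the two bijections are those of \cite[Theorem 1.1]{YZZ}. The description of cluster tilting subcategories sharpens \cite[Theorem 4.4]{YZZ} even then, since that result assumes a Serre functor and imposes its conditions on the preimage in $\C$.
\medskip

The difficulty for $d\geq2$ is that rigidity of $X$ involves the intermediate shifts $X[1],\dots,X[d-1]$. From $\cH$ and $\nu$ one can read off a subobject of $\HH(X[1])$ and the corresponding quotient, but not, on the face of it, the extension class which glues them. We prove that if $X$ has no ghost self-extension, then this class is \emph{generic}, and so are the classes for $X[2],\dots,X[d]$ (Proposition \ref{prop:key}). Generic extensions are unique, so these shifts can be computed in $\cH$ (Theorem \ref{thm:shift}).

In the Calabi--Yau case the answer takes a short form. Below, $\Sigma$ is the truncated suspension of $\cH$, $(-)^{\leq-1}$ is a truncation, and $\tau$ is the Auslander--Reiten translation of pairs.

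\begin{thm}[see Theorem \ref{thm:cy}]\label{thm:B}
Suppose that $\C$ is $(d+1)$-Calabi--Yau. Let $X\in\C$ and $p=\Phi(X)$. Then $X$ is $(d+1)$-rigid if and only if there are objects
$$\HH X=R_0,\ R_1,\ \dots,\ R_d=\tau p$$
of $\cH$ such that $R_j^{\leq-1}\simeq\Sigma R_{j-1}$ for $1\leq j\leq d$, the objects $R_1,\dots,R_{d-1}$ have no self-extensions, and $\Hom_\cH(R_i,R_j)=0$ for $i<j$. Such an $X$ is $(d+1)$-cluster tilting if and only if $\add p$ contains every pair $q=(N,Q)$ with
$$\Hom_\cH(N,R_j)=0=\Hom_\cH(R_{j-1},\tau q)\qquad(1\leq j\leq d).$$
\end{thm}

In particular, Calabi--Yau categories with equivalent extended module categories have the same cluster tilting subcategories (Corollary \ref{cor:inv}). The ordinary module category does not suffice for this (Example \ref{ex:last}). We point out that for $d\geq2$ our support $\tau$-tilting pairs are not the $\tau_{[d]}$-tilting pairs of \cite{Zh}, as the latter correspond to silting objects. Also, unlike \cite{ZZ1}, we always assume that $\T$ is cluster tilting rather than just rigid.
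\medskip

Section 2 sets up the category $\cH$ without using an enhancement. Section 3 introduces ghost cluster tilting subcategories for all $d$ and compares them with cluster tilting subcategories. In Section 4 we construct generic shifts and prove Theorem \ref{thm:A}. Section 5 treats the Calabi--Yau case.
\medskip

The following conventions are in force. The field $k$ is algebraically closed, $D=\Hom_k(-,k)$, and $d\geq1$. Triangulated categories are essentially small, $k$-linear, Hom-finite and Krull--Schmidt, and functors are $k$-linear. Subcategories are full and closed under isomorphisms, finite sums and summands. We write $[\X]$ for the ideal of morphisms factoring through $\X$, and $\X*\Y$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$, $Y\in\Y$. Results of \cite{YZZ} are numbered as in its arXiv version.

\section{Background and preliminary results}

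\subsection{Higher cluster tilting subcategories}
For a subcategory $\X$ of a triangulated category $\C$, put $\X_{[a,b]}=\X[a]*\X[a+1]*\cdots*\X[b]$, which is read as $0$ if $a>b$. Put also
\begin{align*}
\X^\perp&=\{Y\mid\Hom_\C(\X,Y[i])=0\text{ for }1\leq i\leq d\},\\
{}^\perp\X&=\{Y\mid\Hom_\C(Y,\X[i])=0\text{ for }1\leq i\leq d\}.
\end{align*}

\begin{defn}
The subcategory $\X$ is \emph{$(d+1)$-rigid} if $\X\subseteq\X^\perp$. It is \emph{$(d+1)$-cluster tilting} if it is functorially finite and $\X=\X^\perp={}^\perp\X$. An object $X$ has one of these properties if $\add X$ has it.
\end{defn}

\begin{prop}\label{prop:IY}
\begin{itemize}
\item[(a)] \textup{\cite[Theorem 3.1]{IY}} If $\X$ is $(d+1)$-cluster tilting and $a\leq c\leq a+d+1$, then $(\X_{[a,c-1]},\X_{[c,a+d]})$ is a torsion pair in $\C$. Thus $\C=\X_{[a,c-1]}*\X_{[c,a+d]}$ and
$$\X_{[c,a+d]}=\{Y\mid\Hom_\C(\X[l],Y)=0\text{ for }a\leq l<c\}.$$
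\item[(b)] If $\X$ is covariantly finite and $\X={}^\perp\X$, or if $\X$ is contravariantly finite and $\X=\X^\perp$, then $\X$ is $(d+1)$-cluster tilting.
\end{itemize}
\end{prop}

\begin{proof}
Part (b) is also well known; we recall the argument for the first case. Starting from any object and taking $d$ times the cone of a left $\X$-approximation, we arrive in ${}^\perp\X=\X$. Hence $\C=\X_{[-d,0]}$, which gives $\X^\perp=\X$. Shifting, we get $\C=\X*\X_{[1,d]}$, which gives right approximations.
\end{proof}

From now on $\T$ is a fixed $(d+1)$-cluster tilting subcategory of $\C$, and
$$h^i(X)=\Hom_\C(-,X[i])|_\T\in\mod\T .$$
Thus $\nu$ is the restriction of $h^{d+1}$ to $\T$. A morphism $f$ is a \emph{ghost} if $h^0(f)=0$. The torsion pairs $(\T,\T_{[1,d]})$ and $(\T_{[1,d]},\T[d+1])$ show that
\begin{equation}\label{eq:ghost}
h^0(f)=0\iff f\in[\T_{[1,d]}]\iff\Hom_\C(f,\T[d+1])=0.
\end{equation}

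\subsection{From triangulated categories to extended module categories}
Let $\HH\colon\C\to\cH=\C/[\T[d]]$ be the quotient functor, and put
$$\EE(X,Y)=\{f\colon X\to Y[1]\mid h^0(f)=0=h^{-d}(f)\}.$$
The triangles whose connecting morphism lies in $\EE$ make $\C$ an extriangulated category \cite[Propositions 3.16 and 3.19]{HLN}. The objects of $\T$ and $\T[d]$ are projective for this structure, and by \eqref{eq:ghost} those of $\T[d]$ and $\T[2d]$ are injective. The quotient of an extriangulated category by a subcategory of projective-injective objects is extriangulated, with the same extension groups \cite[Proposition 3.30]{NP}. So $(\cH,\EE)$ is extriangulated, and its conflations are, up to isomorphism, the images of the above triangles. We freely use the exact sequences of $\Hom$ and $\EE$ attached to a conflation \cite[Corollary 3.12]{NP}.

We call $\cH$ the \emph{extended module category} of $\T$. For $d=1$ it is $\mod\T$. If $\C$ is algebraic and $\T=\add T$, it is equivalent to the category of finitely presented dg modules with cohomology in degrees $-d<i\leq0$ over the truncation of the dg endomorphism algebra of $T$ to these degrees \cite{Mo}. This explains the name, but is not used in our proofs.

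The functors $h^i$ with $-d<i\leq0$ vanish on $\T[d]$, so they are defined on $\cH$. On $\cH$ we use only these values of $i$.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] The functor $\HH$ is bijective on morphisms with source in $\T_{[0,d-1]}$, and on morphisms with target in $\T[2d]$.
\item[(b)] A conflation $K\to M\to L$ in $\cH$ gives an exact sequence
$$0\to h^{1-d}K\to h^{1-d}M\to h^{1-d}L\to\cdots\to h^0K\to h^0M\to h^0L\to0.$$
\item[(c)] A morphism $f$ of $\cH$ is a deflation if and only if $h^0(f)$ is surjective. It is invertible if and only if all $h^i(f)$ are.
\item[(d)] The category $\cH$ has enough projectives and enough injectives. They form the subcategories $\HH(\T)\simeq\T$ and $\HH(\T[2d])$, respectively.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $\Hom_\C(\T_{[0,d-1]},\T[d])=0=\Hom_\C(\T[d],\T[2d])$. Part (b) follows from the definition of $\EE$.

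(c) Suppose that $f\colon X\to Y$ is surjective on $h^0$, and let $g\colon T'[d]\to Y$ be a right $\T[d]$-approximation. Then $(f,g)$ is a deflation, and it is isomorphic to $f$ in $\cH$. If all $h^i(f)$ are invertible, then by (b) all $h^i$ vanish on the cocone. The cocone then lies in $\T[d]$, so $f$ is invertible in $\cH$. The converses are clear.

(d) Right approximations by $\add(\T\cup\T[d])$ are deflations. By \eqref{eq:ghost}, left approximations by $\add(\T[d]\cup\T[2d])$ are inflations.
\end{proof}

For $0\leq j\leq d$, Proposition \ref{prop:IY} gives
\begin{align*}
\cH^{\leq-j}&:=\{M\in\cH\mid h^iM=0\text{ for }i>-j\}=\HH(\T_{[j,d]}),\\
\cH^{>-j}&:=\{M\in\cH\mid h^iM=0\text{ for }i\leq-j\}=\HH(\T_{[d,d+j]}).
\end{align*}

\begin{lem}\label{lem:trunc}
Let $1\leq j\leq d$ and $M\in\cH$.
\begin{itemize}
\item[(a)] We have $\cH^{>-j}=\{L\mid\Hom_\cH(\cH^{\leq-j},L)=0\}$.
\item[(b)] Up to isomorphism there is a unique conflation
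$$M^{\leq-j}\xrightarrow{\ a\ }M\xrightarrow{\ b\ }M^{>-j}$$
with $M^{\leq-j}\in\cH^{\leq-j}$ and $M^{>-j}\in\cH^{>-j}$. The morphism $a$ is a minimal right $\cH^{\leq-j}$-approximation and is bijective on $h^i$ for $i\leq-j$. The morphism $b$ is a minimal left $\cH^{>-j}$-approximation and is bijective on $h^i$ for $i>-j$.
\item[(c)] If $L\in\cH^{>-j}$ and some morphism $M\to L$ is bijective on $h^i$ for $i>-j$, then $L\simeq M^{>-j}$.
\item[(d)] If $L,L'\in\cH^{>-1}$ and $h^0L\simeq h^0L'$, then $L\simeq L'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\Hom_\C(\T_{[j,d-1]},\T_{[d,d+j]})=0$, every morphism from $\T_{[j,d-1]}*\T[d]$ to $\T_{[d,d+j]}$ factors through $\T[d]$. For the other inclusion, test against $\T[l]$ with $j\leq l<d$.

(b) Take a triangle $K\to M\xrightarrow{b}L\to K[1]$ with $K\in\T_{[j,d-1]}$ and $L\in\T_{[d,d+j]}$. For $-j<i\leq0$ we have $h^iK=0=h^i(K[1])$, so $h^i(b)$ is bijective. By Lemma \ref{lem:basic}, $b$ is a deflation in $\cH$ whose cocone lies in $\cH^{\leq-j}$. This proves existence. In any conflation as stated, Lemma \ref{lem:basic}(b) gives the assertions about $h^i$, and (a) shows that $a$ and $b$ are approximations. They are minimal by Lemma \ref{lem:basic}(c), and uniqueness follows.

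(c) The morphism factors through $b$, and Lemma \ref{lem:basic}(c) applies to the factor.

(d) Take a triangle $V\to L\to W\to V[1]$ with $V\in\T*\T[1]$ and $W\in\T_{[2,d]}$. Then $h^0V\to h^0L$ is bijective. Write $V$ as the cone of a morphism $T_1\to T_0$ in $\T$. By Yoneda's lemma, the composite $h^0T_0\to h^0V\simeq h^0L\simeq h^0L'$ comes from a morphism $T_0\to L'$ which vanishes on $T_1$. It extends to a morphism $V\to L'$ which is bijective on $h^0$. By (c), both $L$ and $L'$ are isomorphic to $V^{>-1}$.
\end{proof}

We also put $M^{>0}=0$.

\begin{lem}\label{lem:sigma}
Let $V\to X\to T'[d]\to V[1]$ be a triangle with $V\in\T_{[0,d-1]}$ and $T'\in\T$. Then $\HH(X[1])^{\leq-1}\simeq\HH(V[1])$, and there is a conflation
$$(\HH X)^{>1-d}\longrightarrow0\longrightarrow\HH(V[1]).$$
\end{lem}

\begin{proof}
For $d=1$ all these objects of $\cH$ are zero, so let $d\geq2$. The morphism $V\to X$ is bijective on $h^i$ for $1-d<i\leq0$. Hence $(\HH V)^{>1-d}\simeq(\HH X)^{>1-d}$. Moreover $\HH(V[1])\in\cH^{\leq-1}$, so $V[1]\to X[1]$ factors in $\cH$ through $\HH(X[1])^{\leq-1}$. The factor is bijective on all $h^i$, hence invertible.

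Complete a right $\T[d]$-approximation of $V[1]$ to a triangle $V\to W\to T''[d]\to V[1]$. As $h^0(V[1])=0$, this gives a conflation $\HH W\to0\to\HH(V[1])$. By Lemma \ref{lem:basic}(b), $h^{1-d}W=0$, and $V\to W$ is bijective on $h^i$ for $1-d<i\leq0$. So $\HH W\simeq(\HH V)^{>1-d}$.
\end{proof}

The \emph{truncated suspension} $\Sigma M$ of $M\in\cH$ is the cone of the inflation $M^{>1-d}\to0$. By Lemmas \ref{lem:sigma} and \ref{lem:basic}(b),
\begin{equation}\label{eq:sigma}
\Sigma\HH X\simeq\HH(X[1])^{\leq-1},\qquad h^{i-1}(\Sigma M)\simeq h^i(M)\quad(1-d<i\leq0).
\end{equation}
In particular $\Sigma^j\HH T\simeq\HH(T[j])$ for $T\in\T$ and $0\leq j\leq d$.

\begin{rem}\label{rem:intrinsic}
These constructions depend only on the extriangulated category $\cH$. Indeed, $\T$ is its category of projectives, and $h^0$ is the restricted Yoneda functor. This determines $\cH^{\leq-1}$. For $1\leq j<d$, an object $K\in\cH^{\leq-1}$ lies in $\cH^{\leq-j-1}$ exactly when the cocone of the deflation $0\to K$ lies in $\cH^{\leq-j}$. Lemma \ref{lem:trunc} then determines the subcategories $\cH^{>-j}$ and the truncations, and hence $\Sigma$.
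\end{rem}

\section{Ghost cluster tilting subcategories}

This section deals with the triangulated side of Theorem \ref{thm:A}. For $X,Y\in\C$ and $1\leq i\leq d$, define the space of \emph{ghost extensions}
$$\Gh^i(X,Y)=[\T_{[i,d]}](X,Y[i]).$$
By \eqref{eq:ghost}, $\Gh^1(X,Y)$ consists of all ghosts $X\to Y[1]$.

\begin{defn}\label{def:ghost}
Let $\X$ be a subcategory of $\C$.
\begin{itemize}
\item[(i)] $\X$ is \emph{ghost rigid} if $\Gh^i(\X,\X)=0$ for $1\leq i\leq d$.
\item[(ii)] $\X$ is \emph{weak ghost cluster tilting} if every object of $\T$ has a left $\X$-approximation and
$$\X=\{Y\in\C\mid\Gh^i(Y,\X)=0=\Gh^i(\X,Y)\text{ for }1\leq i\leq d\}.$$
\item[(iii)] $\X$ is \emph{ghost cluster tilting} if it is weak ghost cluster tilting and contravariantly finite.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:d1}
For $d=1$ these are the $\T[1]$-rigid, weak $\T[1]$-cluster tilting and $\T[1]$-cluster tilting subcategories of \cite[Definition 3.1]{YZZ}. There the approximation condition in (ii) is written as $\T\subseteq\X[-1]*\X$. Given the displayed equality, the two conditions are equivalent. Indeed, the cone of a left $\X$-approximation of $T\in\T$ lies in $\X$ by \cite[Lemma 3.8]{YZZ}. Conversely, in a triangle $T\to X^0\to X^1\to T[1]$ with $X^0,X^1\in\X$, the first morphism is a left approximation by ghost rigidity. For (iii), see \cite[Corollary 3.10]{YZZ}.
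\end{rem}

The next statement extends \cite[Proposition 3.3]{YZZ}.

\begin{prop}\label{prop:ct}
Every $(d+1)$-cluster tilting subcategory $\X$ of $\C$ is ghost cluster tilting.
\end{prop}

\begin{proof}
Clearly $\X$ is functorially finite and ghost rigid. Suppose that $\Gh^i(Y,\X)=0=\Gh^i(\X,Y)$ for all $i$. To see that $Y\in\X^\perp=\X$, let $f\colon X[-i]\to Y$ be a morphism with $X\in\X$ and $1\leq i\leq d$. Put $j=d+1-i$. Proposition \ref{prop:IY}, applied first to $\T$ and then to $\X$, gives triangles
$$V\to Y\xrightarrow{\ g\ }W\to V[1],\qquad W'\to W\xrightarrow{\ w\ }X'[j]\to W'[1]$$
with $V\in\T_{[0,d-i]}$, $W\in\T_{[j,d]}$, $W'\in\X_{[1-i,d-i]}$ and $X'\in\X$. Since $wg\in\Gh^j(Y,X')=0$, the morphism $g$ factors through $W'$. As $\Hom_\C(X[-i],W')=0$, we get $gf=0$. So $f$ factors through $V$, and $f[i]\in\Gh^i(X,Y)=0$.
\end{proof}

The converse fails, as it does for $d=1$.

\begin{exm}\label{ex:A2}
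Let $d=2$ and $\C=D^b(\mod kA_2)$. Its indecomposables can be numbered $Y_n$, $n\in\mathbb Z$, so that $Y_n[1]=Y_{n+3}$, and $\Hom_\C(Y_m,Y_n)$ is $k$ for $n-m\in\{0,1\}$ and zero otherwise. The subcategory $\T=\add\{Y_{4n}\mid n\in\mathbb Z\}$ is $3$-cluster tilting. The indecomposables of $\T_{[1,2]}$ have $n\equiv2,3\pmod4$, and those of $\T[2]$ have $n\equiv2\pmod4$. So, up to adding multiples of $(4,4)$,
\begin{align*}
\Gh^1(Y_m,Y_n)\neq0&\iff(m,n)\in\{(1,-1),(2,-1),(2,0),(3,0),(3,1)\},\\
\Gh^2(Y_m,Y_n)\neq0&\iff(m,n)\in\{(1,-4),(2,-4),(2,-3)\}.
\end{align*}
These lists show that replacing $Y_0$ by $Y_3$ in $\T$ gives a ghost cluster tilting subcategory. It is not $3$-rigid, because $\Hom_\C(Y_8,Y_3[2])\neq0$.
\end{exm}

In the rest of this section $\C$ has a Serre functor $\mathbb S$, and $F=\mathbb S^{-1}[d+1]$. We then obtain the higher form of \cite[Theorem 3.5]{YZZ}.

\begin{thm}\label{thm:F}
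A subcategory $\X$ of $\C$ is $(d+1)$-cluster tilting if and only if it is ghost cluster tilting and $F\X=\X$.
\end{thm}

The proof rests on a duality which, for $d=1$, goes back to \cite{Pa,YZ}.

\begin{lem}\label{lem:dual}
Let $1\leq i\leq d$ and $j=d+1-i$. There is an exact sequence, natural in $Y$,
$$0\to\Gh^j(Y,F^{-1}X)\to\Hom_\C(Y,F^{-1}X[j])\to D\Gh^i(X,Y)\to0,$$
whose middle term is $D\Hom_\C(X,Y[i])$.
\end{lem}

\begin{proof}
Note that $F^{-1}X[j]=\mathbb SX[-i]$. Take a triangle $V\to Y\to W\to V[1]$ with $V\in\T_{[0,d-i]}$ and $W\in\T_{[j,d]}$. Up to shift, $\Gh^i(X,Y)$ is the image of $\Hom_\C(X[-i],V)\to\Hom_\C(X[-i],Y)$. Under Serre duality, its annihilator consists of the morphisms $Y\to\mathbb SX[-i]$ which vanish on $V$. These are exactly the morphisms factoring through $\T_{[j,d]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
A $(d+1)$-cluster tilting subcategory is $F$-stable \cite[Proposition 3.4]{IY}, and it is ghost cluster tilting by Proposition \ref{prop:ct}. Conversely, if $F\X=\X$, then by Lemma \ref{lem:dual} the equality in Definition \ref{def:ghost}(ii) reads $\X=\X^\perp$. Now apply Proposition \ref{prop:IY}(b).
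\end{proof}

\section{Connection with \texorpdfstring{$\tau$}{tau}-tilting theory}

No Serre functor is assumed in this section. A \emph{pair of objects} is a pair $p=(M,E)$ with $M\in\cH$ and $E\in\T$. For $X\in\C$ put $\Phi(X)=(\HH X,E)$, where $E[d]$ is a maximal summand of $X$ lying in $\T[d]$.

The indecomposables of $\cH$ are the indecomposables of $\C$ outside $\T[d]$. Hence $\Phi$ is a bijection from objects of $\C$ to pairs of objects, up to isomorphism. Likewise $\Phi(\X)=(\HH(\X),\T\cap\X[-d])$ defines a bijection from subcategories of $\C$ to pairs $(\M,\E)$ of subcategories $\M\subseteq\cH$, $\E\subseteq\T$. We write $(M,E)\in(\M,\E)$ if $M\in\M$ and $E\in\E$. Then $X\in\X$ if and only if $\Phi(X)\in\Phi(\X)$.

\subsection{Presentations}
For $0\leq j<d$ let
$$\U_j=\{U\in\cH\mid\EE(U,\cH^{\leq-j})=0\}.$$
Thus $\U_0$ is the subcategory of projectives.

\begin{lem}\label{lem:U}
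We have $\U_j=\HH(\T_{[0,j]})$.
\end{lem}

\begin{proof}
Let $U\in\T*\T_{[1,j]}$ and $K\in\T_{[j,d]}$. A ghost $U\to K[1]$ factors through $\T_{[1,j]}$, and $\Hom_\C(\T_{[1,j]},K[1])=0$. So $\HH U\in\U_j$.

Conversely, let $\HH X\in\U_j$. Take a triangle $V\to X\to W\to V[1]$ with $V\in\T_{[0,j]}$ and $W\in\T_{[j+1,d]}$. Then $V\to X$ is surjective on $h^{-j}$ and bijective on $h^i$ for $-j<i\leq0$. By Lemma \ref{lem:basic} it is a deflation in $\cH$ with cocone in $\cH^{\leq-j}$. So it splits, and $\HH X$ is a summand of $\HH V$.
\end{proof}

\begin{defn}\label{def:pres}
Let $p=(M,E)$ be a pair of objects. Take a conflation $M'\to P\to M$ in which $P\to M$ is a projective cover, and a minimal right $\U_{d-1}$-approximation $U'\to M'$. The \emph{presentation} of $p$ is the morphism
$$u_p\colon U=U'\oplus\Sigma^{d-1}\HH E\longrightarrow P$$
which is the composite $U'\to M'\to P$ on $U'$ and zero on the other summand. For $N\in\cH$ put
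$$e(p,N)=\Coker\big(\Hom_\cH(P,N)\xrightarrow{\ \circ u_p\ }\Hom_\cH(U,N)\big).$$
For a subcategory $\W\subseteq\cH$, let $e(p,N;\W)$ be the image of $[\W](U,N)$ in $e(p,N)$. Following \cite{IJY}, we say that $p$ has \emph{Property (S)} if $e(p,M)=0$.
\end{defn}

For $d=1$, the morphism $U'\to P$ is the minimal projective presentation of $M$. The next lemma shows in particular that presentations always exist. Given $X\in\C$, put $U_0=X$ and form triangles
\begin{equation}\label{eq:res}
U_{i+1}\xrightarrow{\ u_i\ }T_i\longrightarrow U_i\longrightarrow U_{i+1}[1]\qquad(0\leq i<d),
\end{equation}
in which $T_i\to U_i$ is a minimal right $\T$-approximation.

\begin{lem}\label{lem:pres}
Let $p=\Phi(X)$.
\begin{itemize}
\item[(a)] We have $U_i\in\T_{[0,d-i]}$, and $\HH(u_0)$ is the presentation of $p$.
\item[(b)] There is an isomorphism $e(p,\HH W)\simeq\Gh^1(X,W)$, natural in $W\in\C$. For $0\leq j<d$ it restricts to isomorphisms
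$$e(p,\HH W;\cH^{\leq-j})\simeq[\T_{[j+1,d]}](X,W[1]),\qquad e(p,\HH W;\U_j)\simeq[\T_{[1,j+1]}](X,W[1]).$$
\item[(c)] The morphism $u_{d-1}$ lies in $\T$, and $h^1X\simeq\Ker\nu(u_{d-1})$.
\end{itemize}
\end{lem}

\begin{proof}
The triangles \eqref{eq:res} give $h^1U_{i+1}=0$ and $h^{l+1}U_{i+1}\simeq h^lU_i$ for $1\leq l<d$. So $h^lU_i=0$ for $1\leq l\leq i$, that is, $U_i\in\T_{[0,d-i]}$. They also give $h^1X\simeq h^dU_{d-1}\simeq\Ker h^{d+1}(u_{d-1})$, which proves (c).

(a) If $X=E[d]$ with $E\in\T$, then $u_0$ is $E[d-1]\to0$, as required. So assume that $X$ has no non-zero summand in $\T[d]$. A right $\T[d]$-approximation $g\colon T'[d]\to X$ is then a radical morphism. Let $M'$ be the cocone of $T_0\oplus T'[d]\to X$. Then $\HH M'\to\HH T_0\to\HH X$ is a conflation whose deflation is a projective cover. The octahedral axiom yields a triangle
$$U_1\longrightarrow M'\longrightarrow T'[d]\longrightarrow U_1[1],$$
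where $U_1\to M'\to T_0$ is $u_0$ and the last morphism factors through $g$. The first morphism is a right $\T_{[0,d-1]}$-approximation, since $\Hom_\C(\T_{[0,d-1]},T'[d])=0$. It is right minimal, since the last morphism is radical. By Lemmas \ref{lem:basic}(a) and \ref{lem:U}, its image in $\cH$ is a minimal right $\U_{d-1}$-approximation.

(b) Consider the triangle $T_0[-1]\to X[-1]\xrightarrow{\delta}U_1\xrightarrow{u_0}T_0$. By Lemma \ref{lem:basic}(a), composition with $\delta$ embeds $e(p,\HH W)$ into $\Hom_\C(X[-1],W)$. Every morphism from $X[-1]$ to $\T_{[0,d-1]}$ factors through $\delta$, because $\Hom_\C(T_0[-1],\T_{[0,d-1]})=0$. Hence, for $0\leq a\leq b<d$, composition with $\delta$ maps $[\T_{[a,b]}](U_1,W)$ onto $[\T_{[a,b]}](X[-1],W)$. Finally, $[\T_{[j,d]}](U_1,W)=[\T_{[j,d-1]}](U_1,W)$, as $\Hom_\C(U_1,\T[d])=0$. Applying $[1]$ gives all the assertions.
\end{proof}

For $i\geq1$, the morphism $\HH(u_i)$ is the presentation of $(\HH U_i,0)$. So $u_{d-1}$ is obtained from $p$ inside $\cH$, by taking presentations $d$ times. We put
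$$h^1(p)=\Ker\nu(u_{d-1})\in\mod\T .$$
Then $h^1(\Phi(X))\simeq h^1X$.

\begin{cor}\label{cor:hom}
For $Y,W\in\C$ there is an exact sequence
$$0\to e(\Phi(Y),\HH W)\to\Hom_\C(Y,W[1])\to\Hom_{\cH/[\cH^{\leq-1}]}(\HH Y,\HH(W[1]))\to0.$$
In particular, $\Hom_\C(Y,W[1])=0$ if and only if $e(\Phi(Y),\HH W)=0=\Hom_\cH(\HH Y,\HH(W[1]))$.
\end{cor}

\begin{proof}
Use Lemma \ref{lem:pres}(b) and $\cH/[\cH^{\leq-1}]=\C/[\T_{[1,d]}]$.
\end{proof}

\begin{rem}\label{rem:silt}
Relative silting theory, as in \cite{ZZZ}, uses the groups $\EE^i_\T(X,Y)=\Coker\Hom_\C(u_{i-1},Y)$. The morphism $X\to U_i[i]$ obtained from \eqref{eq:res} has its cocone in $\T_{[0,i-1]}$, so it is a left $\T_{[i,d]}$-approximation. Hence $\Gh^i(X,Y)$ is a quotient of $\EE^i_\T(X,Y)$. Thus the ghost rigid subcategories include the relative presilting subcategories as well as the $(d+1)$-rigid ones.
\end{rem}

\subsection{Generic shifts}
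By \eqref{eq:sigma} and Lemmas \ref{lem:pres}(c) and \ref{lem:trunc}(d), the pair $\Phi(X)$ determines both $\HH(X[1])^{\leq-1}$ and $\HH(X[1])^{>-1}$. We now determine the extension between them.

\begin{defn}
Let $K\in\cH^{\leq-1}$ and $L\in\cH^{>-1}$. An element $\xi\in\EE(L,K)$ is \emph{generic} if the linear map
$$\rho_\xi\colon\End_\cH(K)\times\End_\cH(L)\longrightarrow\EE(L,K),\qquad(w,v)\longmapsto w_*\xi-v^*\xi,$$
is surjective. The middle term of $\xi$ is then called a \emph{generic extension} of $L$ by $K$.
\end{defn}

The name is borrowed from \cite{Re}, and part (a) below is the usual open orbit argument, compare \cite{DK}. For $Z\in\cH$ with truncation conflation $Z^{\leq-1}\xrightarrow{a}Z\xrightarrow{b}Z^{>-1}$, let $s(Z)$ be the dimension of the space
$$\{(w,v)\in\End_\cH(Z^{\leq-1})\times\End_\cH(Z^{>-1})\mid za=aw\text{ and }bz=vb\text{ for some }z\in\End_\cH(Z)\}.$$
By Lemma \ref{lem:trunc}(a),(b), these two truncations and the number $s(Z)$ depend only on the $k$-linear category $\cH$ and its subcategory $\cH^{\leq-1}$.

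\begin{lem}\label{lem:gen}
Let $K\in\cH^{\leq-1}$ and $L\in\cH^{>-1}$, and let $K\xrightarrow{a}Z\xrightarrow{b}L$ realize $\xi\in\EE(L,K)$.
\begin{itemize}
\item[(a)] Any two generic extensions of $L$ by $K$ are isomorphic.
\item[(b)] If $a_*b^*\eta=0$ in $\EE(Z,Z)$ for every $\eta\in\EE(L,K)$, then $\xi$ is generic.
\item[(c)] Suppose that $\EE(L,K)$ has a generic element. Then $\xi$ is generic if and only if $s(Z)$ is minimal among all extensions of $L$ by $K$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The algebraic group $\operatorname{Aut}K\times\operatorname{Aut}L$ acts on the finite dimensional space $\EE(L,K)$, and $\rho_\xi$ is the differential of the orbit map of $\xi$ at the identity. So a generic element has an open dense orbit. There is at most one such orbit, and elements of the same orbit have isomorphic middle terms.

(b) Let $\eta\in\EE(L,K)$. Since $a_*(b^*\eta)=0$, there is $u\colon Z\to L$ with $b^*\eta=u^*\xi$. We have $ua=0$ by Lemma \ref{lem:trunc}(a), so $u=vb$ for some $v\in\End_\cH(L)$. Then $b^*(\eta-v^*\xi)=0$. Therefore $\eta-v^*\xi=w_*\xi$ for some $w\in\End_\cH(K)$.

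(c) It suffices to show that the space defining $s(Z)$ is $\Ker\rho_\xi$. If $w_*\xi=v^*\xi$, then the required $z$ exists by the definition of a realization. Conversely, suppose that $za=aw$ and $bz=vb$. Axiom (ET3) of \cite{NP} gives $v'$ with $bz=v'b$ and $w_*\xi=v'^*\xi$. As $h^0(b)$ is bijective, $v-v'$ is a ghost. So it factors through $\cH^{\leq-1}$, and it vanishes by Lemma \ref{lem:trunc}(a).
\end{proof}

The following proposition is the key to the paper. Note that the hypothesis concerns $X$ only; the shifts of $X$ need not satisfy it.

\begin{prop}\label{prop:key}
Suppose that $\Gh^1(X,X)=0$, and let $Z=X[j]$ with $0\leq j\leq d$. Then $\HH Z$ is a generic extension of $(\HH Z)^{>-1}$ by $(\HH Z)^{\leq-1}$.
\end{prop}

\begin{proof}
Let $K\xrightarrow{a}Z\xrightarrow{b}L$ be morphisms of $\C$ representing the truncation conflation, and let $\eta\in\EE(L,K)$. The element $a_*b^*\eta$ is the composite
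$$f\colon Z\xrightarrow{\ b\ }L\xrightarrow{\ \eta\ }K[1]\xrightarrow{\ a[1]\ }Z[1].$$
We have $h^0(f)=0=h^{-d}(f)$ because $\eta\in\EE(L,K)$. We have $h^i(f)=0$ for $-d<i<0$ because $h^iL=0$. In particular $h^{-j}(f)=0$. So $f[-j]\colon X\to X[1]$ is a ghost, and $f=0$ by hypothesis. Now apply Lemma \ref{lem:gen}(b).
\end{proof}

To treat negative shifts we apply this to $\C^{\rm op}$, which has the shift $[-1]$, with its $(d+1)$-cluster tilting subcategory $\T[d]$. The role of $\T_{[a,b]}$ is then taken by $\T_{[d-b,d-a]}$. The extended module category is $\cH^\dagger=(\C/[\T])^{\rm op}$, and $(\cH^\dagger)^{\leq-1}$ is the image of $\T_{[0,d-1]}$.

A Hilton--Rees argument recovers these two categories from $\cH$. Let $\F$ be the category of functors on $\cH$ isomorphic to some $e_p=e(p,-)$. Let $\F^{\leq-1}$ consist of those isomorphic to $e_{(U,0)}$ with $U\in\U_{d-1}$.

\begin{lem}\label{lem:HR}
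The assignment $X\mapsto\Gh^1(X,-)\simeq e_{\Phi(X)}$ induces an equivalence $\cH^\dagger\to\F$ which takes $(\cH^\dagger)^{\leq-1}$ to $\F^{\leq-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:pres}(b), the sequence
$$\Hom_\C(T_0,-)\to\Hom_\C(U_1,-)\to\Gh^1(X,-)\to0$$
is exact. So natural transformations $\Gh^1(X,-)\to\Gh^1(X',-)$ correspond to ghosts $X'\to U_1[1]$ killed by $u_0[1]$. Every morphism to $U_1[1]$ is a ghost. By \eqref{eq:res}, those killed by $u_0[1]$ form the space $\Hom_\C(X',X)/[\T](X',X)$. This proves full faithfulness, and the rest follows from Lemma \ref{lem:U}.
\end{proof}

Consequently the truncation $e_q^{\leq-1}$ and the number $s(e_q)$ are defined in $\F$, by minimal approximations, and they depend only on $\cH$.

\begin{defn}\label{def:shift}
Let $p=(M,E)$ be a pair of objects with presentation $U\to P$.
\begin{itemize}
\item[(a)] Let $L$ be the object of $\cH^{>-1}$ with $h^0L\simeq h^1(p)$. Let $\Sigma^{d-1}\HH E'$, with $E'\in\T$, be a maximal summand of $M$ of this form. If there is a generic extension $M'$ of $L$ by $\Sigma M$, we call $\sigma p=(M',E')$ the \emph{generic shift} of $p$.
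\item[(b)] Let $d\geq2$. Consider the pairs $q=(N,Q)$ such that
\begin{itemize}
\item[(i)] $e_q^{\leq-1}\simeq e_{(U,0)}$;
\item[(ii)] $h^1(q)\simeq h^0M$;
\item[(iii)] $\Sigma$ takes a maximal projective summand of $N$ to a maximal summand of $M$ lying in $\Sigma\HH(\T)$.
\end{itemize}
If, up to isomorphism, exactly one of them minimizes $s(e_q)$, we denote it by $\sigma_-p$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:shift}
Let $X\in\C$ and suppose that $p=\Phi(X)$ has Property (S). Then the pairs $\sigma^jp$ for $0\leq j\leq d$, and $\sigma_-^jp$ for $0\leq j<d$, are defined, and
$$\sigma^jp\simeq\Phi(X[j]),\qquad\sigma_-^jp\simeq\Phi(X[-j]).$$
\end{thm}

\begin{proof}
By Lemma \ref{lem:pres}(b), Property (S) says that $\Gh^1(X,X)=0$.
\medskip

\textbf{Step 1:} We have $\sigma\Phi(V)\simeq\Phi(V[1])$ for $V=X[j-1]$ and $1\leq j\leq d$.
\medskip

By \eqref{eq:sigma}, $\HH(V[1])^{\leq-1}\simeq\Sigma\HH V$. By Lemmas \ref{lem:pres}(c) and \ref{lem:trunc}(d), $\HH(V[1])^{>-1}$ is the object $L$ attached to $\Phi(V)$ in Definition \ref{def:shift}(a). By Proposition \ref{prop:key} and Lemma \ref{lem:gen}(a), a generic extension of $L$ by $\Sigma\HH V$ exists and is isomorphic to $\HH(V[1])$. The second components agree, since the summands of $V[1]$ in $\T[d]$ are the shifts of the summands of $V$ in $\T[d-1]$.
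\medskip

\textbf{Step 2:} We have $\sigma_-\Phi(V)\simeq\Phi(W)$ for $W=X[-j]$, $V=W[1]$ and $1\leq j<d$.
\medskip

Here $d\geq2$. The hypothesis $[\T_{[0,d-1]}](X[-1],X)=0$ is self-dual. So Proposition \ref{prop:key} for $\C^{\rm op}$ shows that, in $\cH^\dagger$, the object $W$ is a generic extension of $W^{>-1}$ by $W^{\leq-1}$.

Form the triangles \eqref{eq:res} for $V$. Lemma \ref{lem:sigma} for $\C^{\rm op}$, applied to $T_0\to V\to U_1[1]$, gives $W^{\leq-1}\simeq U_1$ in $\cH^\dagger$. Hence $\Phi(W)$ satisfies condition (i) for the pair $\Phi(V)$. It satisfies (ii) because $h^1W=h^0V$, and (iii) is clear.

Next, since $\Hom_\C(U_i[1],\T[d+1])=0$ for $i=1,2$, the sequence
$$0\to\Hom_\C(V,T[d+1])\to\Hom_\C(T_0,T[d+1])\to\Hom_\C(T_1,T[d+1])$$
is exact for $T\in\T$. Comparing it with the presentation $h^0T_1\to h^0T_0\to h^0V\to0$, we obtain an isomorphism, natural in $T$,
\begin{equation}\label{eq:top}
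\Hom_\C(W,T[d])\simeq\Hom_{\mod\T}(h^1W,\nu T).
\end{equation}
This argument applies to any object in place of $W$. The left hand side of \eqref{eq:top} is the functor $h^0$ for $\C^{\rm op}$.

Now let $\Phi(W')$ be any pair satisfying (i)--(iii). By (ii), \eqref{eq:top} and Lemma \ref{lem:trunc}(d) for $\C^{\rm op}$, we have $W'^{>-1}\simeq W^{>-1}$ in $\cH^\dagger$. By (i), also $W'^{\leq-1}\simeq W^{\leq-1}$. Lemma \ref{lem:gen} gives $s(W')\geq s(W)$, with equality only if $W'\simeq W$ in $\C/[\T]$. In that case (iii) forces $W'\simeq W$ in $\C$. In view of Lemma \ref{lem:HR}, this is the claim.
\end{proof}

If $p=(M,E)$ has Property (S), we write $M_j$ for the first component of $\sigma^jp$, where $0\leq j\leq d$. If all pairs in $(\M,\E)$ have Property (S), we write $\M_d$ for the subcategory formed by the resulting objects $M_d$.

\subsection{Ghost cluster tilting subcategories and support \texorpdfstring{$\tau$}{tau}-tilting pairs}
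We can now define the module side of Theorem \ref{thm:A}. The maximality clause in (ii) is modelled on \cite[Corollary 2.13]{AIR} and \cite{JJ}.

\begin{defn}\label{def:tau}
Let $\M\subseteq\cH$ and $\E\subseteq\T$ be subcategories.
\begin{itemize}
\item[(i)] $(\M,\E)$ is a \emph{$\tau$-rigid pair} of $\cH$ if every $p=(M,E)\in(\M,\E)$ has Property (S), and
$$e(q,M_j;\cH^{\leq-j})=0\qquad\text{for all }p,q\in(\M,\E)\text{ and }0\leq j<d.$$
\item[(ii)] A $\tau$-rigid pair $(\M,\E)$ is \emph{support $\tau$-tilting} if every projective object of $\cH$ has a left $\M$-approximation, and $(\M,\E)$ contains every pair $q=(N,Q)$ such that
$$e(q,M_j;\cH^{\leq-j})=0=e(\sigma_-^jp,N;\U_{d-1-j})$$
for all $p=(M,E)\in(\M,\E)$ and $0\leq j<d$.
\end{itemize}
\end{defn}

By Remark \ref{rem:intrinsic} and Definitions \ref{def:pres} and \ref{def:shift}, these notions involve only $\cH$ and $\nu$.

\begin{thm}\label{thm:main}
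The map $\Phi$ is a bijection between
\begin{itemize}
\item[(I)] ghost rigid subcategories of $\C$, and
\item[(II)] $\tau$-rigid pairs of $\cH$.
\end{itemize}
It is also a bijection between
\begin{itemize}
\item[(I)] weak ghost cluster tilting subcategories of $\C$, and
\item[(II)] support $\tau$-tilting pairs of $\cH$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $p=(M,E)=\Phi(X)$ has Property (S), and let $q=(N,Q)=\Phi(Y)$ be arbitrary. For $0\leq j<d$, Theorem \ref{thm:shift} and Lemma \ref{lem:pres}(b) give
\begin{align}
e(q,M_j;\cH^{\leq-j})&\simeq[\T_{[j+1,d]}](Y,X[j+1])=\Gh^{j+1}(Y,X),\label{eq:one}\\
e(\sigma_-^jp,N;\U_{d-1-j})&\simeq[\T_{[1,d-j]}](X[-j],Y[1])\simeq\Gh^{j+1}(X,Y).\label{eq:two}
\end{align}

Let $\X$ be a subcategory of $\C$. If $\X$ is ghost rigid, then all pairs in $\Phi(\X)$ have Property (S) by Lemma \ref{lem:pres}(b). If $\Phi(\X)$ is $\tau$-rigid, they have it by definition. So \eqref{eq:one} applies in both cases, and shows that $\X$ is ghost rigid if and only if $\Phi(\X)$ is $\tau$-rigid.

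Assume that this holds. By \eqref{eq:one} and \eqref{eq:two}, the maximality clause of Definition \ref{def:tau}(ii) is equivalent to the equality in Definition \ref{def:ghost}(ii). By Lemma \ref{lem:basic}(a), an object $T\in\T$ has a left $\X$-approximation if and only if $\HH T$ has a left $\HH(\X)$-approximation. Since $\Phi$ is bijective on all subcategories, both assertions follow.
\end{proof}

\begin{rem}
For $d=1$, no shift occurs in Definition \ref{def:tau}. Condition (i) says that the minimal projective presentations of the objects of $\M$ have Property (S) and that $\M(\E)=0$. So we get the $\tau$-rigid pairs of \cite[Definition 1.3]{IJY}. By Remark \ref{rem:d1}, comparing Theorem \ref{thm:main} with \cite[Theorem 4.3]{YZZ} shows that (ii) gives their support $\tau$-tilting pairs.
\end{rem}

To single out the cluster tilting subcategories, we also have to detect functorial finiteness in $\cH$.

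\begin{lem}\label{lem:finite}
Let $\X$ be a subcategory of $\C$.
\begin{itemize}
\item[(a)] $\X$ is covariantly finite if and only if $\HH(\X[d])$ is covariantly finite in $\cH$ and every projective of $\cH$ has a left $\HH(\X)$-approximation.
\item[(b)] $\X$ is contravariantly finite if and only if $\HH(\X)$ is contravariantly finite in $\cH$ and every injective of $\cH$ has a right $\HH(\X[d])$-approximation.
\end{itemize}
\end{lem}

\begin{proof}
We claim that a subcategory $\Y$ is covariantly finite in $\C$ if and only if $\HH(\Y)$ is covariantly finite in $\cH$ and every object of $\T[d]$ has a left $\Y$-approximation. Necessity is clear. For sufficiency, let $W\in\C$ and lift a left $\HH(\Y)$-approximation of $\HH W$ to $f\colon W\to Y$. Let $g\colon W\to T'[d]\to Y'$ be a left $\T[d]$-approximation followed by a left $\Y$-approximation. Any morphism from $W$ to $\Y$ factors through $f$ up to a morphism in $[\T[d]]$, and the latter factors through $g$. So $W\to Y\oplus Y'$ is a left $\Y$-approximation.

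For (a), apply the claim to $\Y=\X[d]$ and use Lemma \ref{lem:basic}(a),(d). For (b), apply the dual claim to $\Y=\X$. Here the objects of $\T[d]$ have right $\X$-approximations exactly when those of $\T[2d]$ have right $\X[d]$-approximations, and Lemma \ref{lem:basic}(a),(d) applies again.
\end{proof}

\begin{thm}\label{thm:ct}
Let $\X$ be a subcategory of $\C$ and $(\M,\E)=\Phi(\X)$.
\begin{itemize}
\item[(a)] $\X$ is ghost cluster tilting if and only if $(\M,\E)$ is support $\tau$-tilting, $\M$ is contravariantly finite in $\cH$, and every injective of $\cH$ has a right $\M_d$-approximation.
\item[(b)] $\X$ is $(d+1)$-cluster tilting if and only if the following conditions hold.
\begin{itemize}
\item[(C1)] Every $p\in(\M,\E)$ has Property (S).
\item[(C2)] A pair $q=(N,Q)$ lies in $(\M,\E)$ if and only if
$$e(q,M_{j-1})=0=\Hom_\cH(N,M_j)$$
for all $p=(M,E)\in(\M,\E)$ and $1\leq j\leq d$.
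\item[(C3)] Every projective of $\cH$ has a left $\M$-approximation, and $\M_d$ is covariantly finite in $\cH$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
Each side of either equivalence implies (C1), so we may assume (C1). Then $\M_d=\HH(\X[d])$ by Theorem \ref{thm:shift}. Part (a) follows from Theorem \ref{thm:main} and Lemma \ref{lem:finite}(b).

For (b), let $p=\Phi(X)$ with $X\in\X$, and let $q=\Phi(Y)$. By Theorem \ref{thm:shift} and Corollary \ref{cor:hom},
\begin{equation}\label{eq:van}
\Hom_\C(Y,X[j])=0\iff e(q,M_{j-1})=0=\Hom_\cH(N,M_j)\qquad(1\leq j\leq d).
\end{equation}
So (C2) says that $\X={}^\perp\X$. By Lemma \ref{lem:finite}(a), (C3) says that $\X$ is covariantly finite. We conclude by Proposition \ref{prop:IY}(b).
\end{proof}

Together with Proposition \ref{prop:ct}, this completes the proof of Theorem \ref{thm:A}.

\section{A characterization of cluster tilting objects}

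In this section $\C$ is $(d+1)$-Calabi--Yau, that is, $[d+1]$ is a Serre functor. Then $\nu T\simeq D\Hom_\T(T,-)$ naturally in $T$. So $\nu$ is determined by $\T$, and hence by $\cH$.

For $p=\Phi(X)$, Lemma \ref{lem:pres}(b) and Lemma \ref{lem:dual} with $i=1$ show that the functor $De(p,-)$ on $\cH$ is represented by $\HH(X[d])$. We denote the representing object by $\tau p$. It is thus defined within $\cH$, and
\begin{equation}\label{eq:tau}
De(p,-)\simeq\Hom_\cH(-,\tau p),\qquad\tau\Phi(X)\simeq\HH(X[d]).
\end{equation}
Since $[d]$ is the Auslander--Reiten translation of $\C$, we regard $\tau$ as the Auslander--Reiten translation of pairs. For $d=1$ we have $\tau(M,E)=\tau M\oplus\nu E$.

\begin{defn}
A \emph{ladder} for $p=(M,E)$ is a sequence $M=R_0,R_1,\dots,R_d=\tau p$ of objects of $\cH$ such that
\begin{itemize}
\item[(L1)] $R_j^{\leq-1}\simeq\Sigma R_{j-1}$ for $1\leq j\leq d$;
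\item[(L2)] $\EE(R_j,R_j)=0$ for $0<j<d$;
\item[(L3)] $\Hom_\cH(R_i,R_j)=0$ for $0\leq i<j\leq d$.
\end{itemize}
\end{defn}

For $d=1$, a ladder exists exactly when $\Hom(M,\tau M)=0$ and $M(E)=0$.

\begin{thm}\label{thm:cy}
Let $X\in\C$ and $p=(M,E)=\Phi(X)$.
\begin{itemize}
\item[(a)] $X$ is $(d+1)$-rigid if and only if $p$ has a ladder. The ladder is then unique: $R_j\simeq\HH(X[j])$.
\item[(b)] $X$ is $(d+1)$-cluster tilting if and only if $p$ has a ladder and every pair $q=(N,Q)$ with
$$\Hom_\cH(N,R_j)=0=\Hom_\cH(R_{j-1},\tau q)\qquad(1\leq j\leq d)$$
lies in $\add p=(\add M,\add E)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) If $X$ is $(d+1)$-rigid, then the objects $\HH(X[j])$ form a ladder by \eqref{eq:sigma} and \eqref{eq:tau}.

Conversely, let $R_0,\dots,R_d$ be a ladder. Since $De(p,M)\simeq\Hom_\cH(R_0,R_d)=0$, the pair $p$ has Property (S). By (L1), \eqref{eq:sigma} and \eqref{eq:tau}, for $0<j<d$ we have
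$$h^0R_j\simeq h^{-1}R_{j+1}\simeq\cdots\simeq h^{j-d}R_d\simeq h^0(X[j]).$$
So $R_j^{>-1}\simeq\HH(X[j])^{>-1}$ by Lemma \ref{lem:trunc}(d). Suppose inductively that $R_{j-1}\simeq\HH(X[j-1])$. Then (L1) gives $R_j^{\leq-1}\simeq\HH(X[j])^{\leq-1}$. Thus $R_j$ and $\HH(X[j])$ are extensions of the same two objects. The first is generic by (L2) and Lemma \ref{lem:gen}(b), and the second by Proposition \ref{prop:key}. Hence they are isomorphic.

We now know that $R_j\simeq\HH(X[j])\simeq M_j$ for $0\leq j\leq d$. For $1\leq j\leq d$, condition (L3) gives
$$\Hom_\cH(M,M_j)=0,\qquad De(p,M_{j-1})\simeq\Hom_\cH(R_{j-1},R_d)=0.$$
By \eqref{eq:van}, $\Hom_\C(X,X[j])=0$.

(b) By (a), \eqref{eq:van} and \eqref{eq:tau}, the stated condition means that $\add X={}^\perp(\add X)$. As $\C$ is Hom-finite, $\add X$ is functorially finite, and Proposition \ref{prop:IY}(b) applies.
\end{proof}

\begin{cor}\label{cor:inv}
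Let $\C$ and $\C'$ be $(d+1)$-Calabi--Yau, with $(d+1)$-cluster tilting subcategories $\T$ and $\T'$. An equivalence of extriangulated categories $G\colon\cH\to\cH'$ induces a bijection $X\mapsto X'$ between the isomorphism classes of objects of $\C$ and $\C'$, compatible with direct sums, such that the following hold.
\begin{itemize}
\item[(a)] It matches the $(d+1)$-rigid subcategories of $\C$ and $\C'$, and also their $(d+1)$-cluster tilting subcategories.
\item[(b)] If $\Hom_\C(X,X[1])=0$, then for all $i\in\mathbb Z$ and $Y\in\C$ we have $(X[i])'\simeq X'[i]$ and
$$\dim_k\Hom_\C(Y,X[i])=\dim_k\Hom_{\C'}(Y',X'[i]).$$
\end{itemize}
\end{cor}

\begin{proof}
On projectives, $G$ induces an equivalence $\T\to\T'$, which commutes with the Nakayama functors. So $G$ acts on pairs and respects all the constructions of Section 4. Define $X'$ by $\Phi(X')=G\Phi(X)$. Part (a) follows from \eqref{eq:van} and Theorem \ref{thm:ct}(b).

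In (b), every pair $\Phi(X[i])$ has Property (S), and so does its image under $G$. Theorem \ref{thm:shift}, applied in both categories, gives $(X[i+1])'\simeq(X[i])'[1]$ for all $i\in\mathbb Z$. The equality of dimensions then follows from Corollary \ref{cor:hom}.
\end{proof}

Our last example shows that ladders detect cluster tilting objects which are not relative silting, that Property (S) is needed in Theorem \ref{thm:shift}, and that $\cH$ cannot be replaced by $\mod\T$.

\begin{exm}\label{ex:last}
Let $d=2$, and let $\C$ be the $3$-Calabi--Yau orbit category of $D^b(\mod kA_2)$ under $\mathbb S^{-1}[3]$, see \cite{Ke}. Its objects and morphisms are as in Example \ref{ex:A2}, with indices read modulo $8$. It has twelve basic $3$-cluster tilting objects: eight of the form $Y_n\oplus Y_{n+1}$, and four of the form $Y_n\oplus Y_{n+4}$. Take $T=Y_0\oplus Y_4$ and $\T=\add T$. Then $T[2]=Y_6\oplus Y_2$, and the six indecomposables of $\cH$ lie in two conflations
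$$Y_7\to Y_0\to Y_1,\qquad Y_3\to Y_4\to Y_5 .$$
Their sum is the truncation conflation $\Sigma S\to P\to S$ of $P=\HH T$, where $S=\HH(Y_1\oplus Y_5)$.
\medskip

(1) The $3$-cluster tilting object $X=Y_1\oplus Y_5$ has the ladder $S,\,P,\,\Sigma S$. In \eqref{eq:res} we find $U_1=T[1]$, $T_1=0$ and $U_2=T$. So $\EE^2_\T(X,X)=\Hom_\C(T,X)\neq0$, in the notation of Remark \ref{rem:silt}. Hence $X$ is not relative presilting. This is an instance of the phenomenon found in \cite{HI}.
\medskip

(2) For $X=Y_0\oplus Y_2$, the object $\HH(X[1])=Y_3\oplus Y_5$ is the split extension of $Y_5$ by $Y_3$, whereas the generic extension is $Y_4$. So $\sigma\Phi(X)\not\simeq\Phi(X[1])$.
\medskip

(3) We have $\End T=k\times k$. The $3$-Calabi--Yau category $D^b(\mod(k\times k))/[3]$ has a $3$-cluster tilting object with the same endomorphism algebra, but it has only nine basic $3$-cluster tilting objects.
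\end{exm}

\end{document}
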